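\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\com}{\mathbb C}
\newcommand{\rea}{\mathbb R}
\newcommand{\integer}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ish}{\operatorname{Ish}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\st}{\mathscr S^t}
\newcommand{\solt}{\mathrm{Sol}^t}
\newcommand{\drt}{\mathrm{DR}^t}
\newcommand{\bS}{\mathbf S}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\un}{\mathsf N}
\newcommand{\zcz}{z^{-1}\com[z^{-1}]}
\newcommand{\proofend}{\hfill$\Box$\par\medskip}
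\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Tempered solutions of holonomic $\D$-modules and Stokes data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sets of determinant polynomials for which the functor of
tempered holomorphic solutions is fully faithful on germs of meromorphic
connections. In particular, after a twist by an exponential with a pole of
order $n$, it is fully faithful on all connections of Katz invariant less
than $n$, whatever their ramification and Stokes data. This bound is
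optimal, and we describe the essential image. We then prove full
faithfulness in any dimension, for non-resonant holonomic $\D$-modules
which are localized along a hypersurface and regular outside it.
\end{abstract}

{\small\noindent\textit{MSC.} Primary 34M40; Secondary 32C38, 34M35, 32B20.

\noindent\textit{Keywords and phrases:} $\D$-modules, Stokes phenomenon,
tempered holomorphic functions, subanalytic sheaves.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A regular holonomic $\D$-module is determined by its complex of holomorphic
solutions \cite{Ka84}. In the irregular case one must also record how the
solutions grow. On a curve this is done by the Stokes filtration of
P.~Deligne and B.~Malgrange \cite{Ma91,Sa}. The tempered holomorphic
functions of M.~Kashiwara and P.~Schapira \cite{KS01} offer another way.
They give a sheaf $\st(\M)$ of tempered solutions on the subanalytic site,
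which is defined without any knowledge of the formal structure of $\M$.

This sheaf detects irregularity \cite{KS03}, but it loses information. If
$\LL^a$ denotes the connection with solution $\exp(a)$, then $\LL^{1/z}$ and
$\LL^{2/z}$ have isomorphic tempered solutions. G.~Morando \cite{Mor}
therefore considered the twisted functor
$$\st_\omega(\M):=\st(\M\otimes\LL^\omega),\qquad \omega\in\zcz .$$
His main theorem \cite[Theorem 3.1.5]{Mor} says that, if $\omega$ has a pole
of order at least $k$, then $\st_\omega$ is fully faithful on the \emph{good
models} of Katz invariant $<k$. These are the direct sums of modules
$\LL^a\otimes\mathcal R$ with $\mathcal R$ regular, so they have neither
ramification nor Stokes phenomenon. For a general connection, the invariants
extracted from $\st_\omega$ in \cite{Mor} are the monodromy and the
determinant polynomials with their multiplicities.

Later work recovers the Stokes data by adding a variable. A.~D'Agnolo and
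M.~Kashiwara used the tempered solutions of $\M\boxtimes\D e^t$ on
$X\times\mathbb P^1$ \cite{DK12}, and then embedded the derived category of
holonomic modules into that of enhanced ind-sheaves, which live on
$X\times\rea$ \cite{DK16}. The image of this embedding was described by
T.~Mochizuki \cite{Mo16} and Y.~Ito \cite{It}; see \cite{Ku} for a variant.
These results do not say how much is retained by the tempered solutions on
$X$ itself. That is the question studied here.

Call a set $\Phi$ of determinant polynomials \emph{resonant} if it contains
$a\ne0$ and $b$ such that $b/a$ tends to a real number in $[0,1)$ at the
origin. Suppose that $\Phi$ is stable under monodromy, and let $\Conn_\Phi$
be the category of all germs of connections whose determinant polynomials
lie in $\Phi$. We prove ({\bf Theorem \ref{thm_main}}) that
$$\st\ \text{is fully faithful on }\Conn_\Phi
\quad\Longleftrightarrow\quad \Phi\ \text{is non-resonant}.$$
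In the resonant case $\st$ does not even separate isomorphism classes.
It follows that $\st_\omega$ is fully faithful on \emph{all} connections of
Katz invariant $<k$ if and only if $\omega$ has a pole of order at least $k$
({\bf Corollary \ref{cor_twist}}). Thus Morando's functor sees all the
Stokes data. One implication of \cite[Theorem 3.2.2]{Mor} asserts otherwise,
and we give a counterexample to it in Remark \ref{rem_erf}.

Next we describe the essential image of $\st_\omega$, as asked in the
introduction of \cite{Mor}. If $\omega$ has order $n$, a subanalytic sheaf
with the right local form amounts to a local system with filtrations in $2n$
directions. It comes from a connection exactly when any three consecutive
filtrations are opposite in a suitable sense ({\bf Theorem \ref{thm_image}}).

Finally, let $D$ be a hypersurface in a complex manifold $X$ of any
dimension. Consider holonomic modules, with arbitrary supports, which are
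localized along $D$ and regular outside $D$. Under a generic non-resonance
condition on their composition factors, their morphisms are exactly the
morphisms of their tempered solution complexes on $X\setminus D$
({\bf Theorem \ref{thm_hol}}). Any finite family of germs satisfies the
condition after one twist by an exponential of large order. This statement
is about the abelian category of modules; its analogue for the derived
category is false, even on curves (Remark \ref{rem_ext}). We describe the
essential image only in dimension one.

Several of our tools come from elsewhere. The splitting of Stokes structures
on short intervals is classical, see \cite{BJL,Bo}. The solutions which decay
on a whole interval of length $\pi/k$ also underlie the canonical splittings
and Stokes shells of \cite{Mo18}, and we estimate them by the
Phragm\'en--Lindel\"of argument familiar from Watson's lemma. For a fixed
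formal type, Stokes data are encoded in \cite{STWZ} by constructible sheaves
with prescribed microsupport; Theorem \ref{thm_image} gives a related
picture, in which the curves are supplied by tempered growth. Our condition
on three filtrations is modelled on that of \cite{De}.

The paper has four sections.

{\bf Section 1} collects what we need on tempered solutions and Stokes
structures.

In {\bf Section 2} we compare the sets on which two exponentials are
tempered.

{\bf Section 3} contains the results on curves.

In {\bf Section 4} we pass to higher dimension, first for connections and
then for holonomic modules.

\section{Notations and review}

We recall the tempered solution functors and the classification of germs of
connections, and we include proofs of two elementary splitting lemmas.

\subsection{Tempered solutions}\label{sub_temp}

References are made to \cite{KS01,KS16}, and to \cite{Ka03} for
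$\D$-modules. Let $X$ be a complex manifold of dimension $d_X$ and
$\rho:X\to X_{sa}$ the morphism to its subanalytic site. Sheaves on $X_{sa}$
are regarded as ind-sheaves when convenient. For $Z$ locally closed and
subanalytic, set $F_Z=\com_Z\otimes F$. We say that $F$ vanishes on $Z$ if
$F_Z=0$. For $U$ open and subanalytic, $\Hom(F_U,G_U)=\Hom(F_U,G)$ is the
space of morphisms between the restrictions of $F$ and $G$ to the site
induced by $X_{sa}$ on $U$.

Let $\mathbb D$ be the duality functor. For a bounded complex $\M$ with
holonomic cohomology, set
$$\solt(\M)=R\mathcal Hom_{\rho_!\D_X}(\rho_!\M,\mathcal O^t_{X_{sa}}),\qquad
\drt(\M)=\solt(\mathbb D\M)[d_X].$$
Then $\rho^{-1}\solt(\M)$ is the usual solution complex. If $\M$ is a module,
$\solt(\M)$ lies in degrees $\geq0$, and we set $\st(\M)=H^0\solt(\M)$.

For a holomorphic map $p:Y\to X$, we write $p_+$ for the direct image of
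$\D$-modules and $p^\dagger$ for the derived inverse image shifted by
$[d_Y-d_X]$. Holonomic modules are good \cite{Ma96}, and $p_+$ commutes with
$\mathbb D$ for $p$ proper.

\begin{thm}[{\cite[Theorems 7.4.1, 7.4.6, 7.4.12]{KS01}}]\label{thm_KS}
On complexes with holonomic cohomology:
\begin{enumerate}
\item $\drt\circ p^\dagger\simeq p^!\circ\drt$;
\item $\drt\circ p_+\simeq Rp_*\circ\drt$ if $p$ is proper;
\item for a hypersurface $H$, the functors $\drt(\cdot)_{X\setminus H}$ and
$\solt(\cdot)_{X\setminus H}$ send $\M\to\M(*H)$ to an isomorphism.
\end{enumerate}
\end{thm}

By a connection we mean a flat meromorphic connection. Let $\M,\N$ be
connections with poles along $H$. A section of $\st(\M)$ on a relatively
compact subanalytic open set $W\subset X\setminus H$ is a holomorphic
solution whose values on local generators of $\M$ are bounded by a power of
$\dist(\cdot,\partial W)^{-1}$. There is no non-zero solution on a connected
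open set meeting $H$. By restricting to small balls, one sees that the
following data are the same:
\begin{itemize}
\item a morphism $\st(\N)\to\st(\M)$;
\item a morphism $\st(\N)_{X\setminus H}\to\st(\M)_{X\setminus H}$;
\item a morphism $f$ between the local systems of solutions on
$X\setminus H$ which sends tempered sections to tempered sections.
\end{itemize}
We call such an $f$ \emph{tempered}. It is the transpose of a horizontal
morphism $G_f:\M|_{X\setminus H}\to\N|_{X\setminus H}$. It comes from a
morphism $\M\to\N$, necessarily unique, if and only if $G_f$ is meromorphic
along $H$.

\subsection{Stokes structures}

Now $X$ is a small disc centered at $0$, and we consider germs at $0$. We
write $z=re^{i\theta}$, $\theta\in\rea$, on the universal covering of
$X\setminus\{0\}$. Sectors are open, have small radius and are taken in this
covering. A function on a sector is \emph{moderate} if it is $O(r^{-m})$ for
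some $m$.

Set $\Omega=\bigcup_{l\geq1}z^{-1/l}\com[z^{-1/l}]$. For $a\in\Omega$, let
$\ord a$ be its pole order, with $\ord0=0$, and set
$(\sigma a)(r,\theta)=a(r,\theta+2\pi)$. Let $a\neq b$. We write $a<_\theta b$
if the leading term of $a-b$ has negative real part in the direction
$\theta$. If this real part is zero, $\theta$ is a \emph{Stokes direction} of
$(a,b)$. These directions are spaced by $\pi/\ord(a-b)$. We write
$a\leq_\theta b$ if $a<_\theta b$ or $a=b$, and $a<_Ib$ if $a<_\theta b$ for
all $\theta\in I$.

A \emph{labelled basis} of a finite dimensional vector space $V$ is a basis
$(e_i)$ with labels $a_i\in\Omega$. We also view it as an isomorphism
$e:E\to V$, where $E=\bigoplus_aE_a$ is graded by $\Omega$. At each $\theta$
it defines a filtration by the subspaces
$\langle e_i;\ a_i\leq_\theta a\rangle$, $a\in\Omega$.

A \emph{Stokes structure} is a space $V$ with an automorphism $T$ and
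subspaces $V_{\leq a,\theta}$ which, locally in $\theta$, are defined by a
labelled basis, and which satisfy
$TV_{\leq a,\theta+2\pi}=V_{\leq\sigma a,\theta}$. A labelled basis is
\emph{adapted} at $\theta$ if it defines the filtration at $\theta$. We set
$V_{<a,\theta}=\sum_{b<_\theta a}V_{\leq b,\theta}$.

For a germ of connection $\M$, let $V(\M)$ be the space of its solutions on
the universal covering and $T$ the monodromy. Using a basis of $\M$, we view
solutions as column vectors. Let $V(\M)_{\leq a,\theta}$ consist of the $v$
such that $\exp(-a)v$ is moderate on a sector around $\theta$.

\begin{thm}[Hukuhara--Turrittin, Deligne--Malgrange; see \cite{Ma91,Sa}]
\label{thm_DM}
The functor $V$ is an anti-equivalence from germs of connections to Stokes
structures. If $(e_i,a_i)$ is adapted at $\theta$, the matrix with columns
$\exp(-a_i)e_i$ and its inverse are moderate on a sector around $\theta$.
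\end{thm}

The labels form a finite $\sigma$-stable set $\Omega(\M)$, the set of
\emph{determinant polynomials}. Their largest order is the \emph{Katz
invariant}. The dual of an adapted basis, with the opposite labels, is
adapted for the dual connection.

For a strict partial order $<$ on the finite set of labels of $E$, consider
the group $\un(<)=1+\bigoplus_{a<b}\Hom(E_b,E_a)$. Two bases adapted at
$\theta$ differ by an element of $\un(<_\theta)$ and a graded automorphism.
Hence a basis adapted at $\theta$ is adapted near $\theta$. It remains so,
on either side, until one reaches a Stokes direction of a pair of its labels.

\begin{lem}\label{lem_fact}
If the strict order $<$ is the union of strict orders $<_1,\dots,<_m$, then
$\un(<)=\un(<_1)\cdots\un(<_m)$.
\end{lem}

\emph{Proof.} Write $\un(<)=1+\mathfrak n$ and $\un(<_s)=1+\mathfrak n_s$.
Each power $\mathfrak n^l$ of the nilpotent algebra $\mathfrak n$ is a sum of
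blocks, so $\mathfrak n^l=\sum_s\mathfrak n^l\cap\mathfrak n_s$. Suppose that
$g-g_1\cdots g_m\in\mathfrak n^l$ with $g_s\in\un(<_s)$. Write this
difference as $\sum x_s$ with $x_s\in\mathfrak n^l\cap\mathfrak n_s$. Then
$g-(g_1+x_1)\cdots(g_m+x_m)\in\mathfrak n^{l+1}$, and we conclude by
induction on $l$. \proofend

\begin{lem}\label{lem_split}
Let $I$ be a bounded interval containing at most one Stokes direction of each
pair in $\Omega(\M)$. Then $V(\M)$ has a basis adapted at all points of $I$.
\end{lem}

\emph{Proof.} We go through the Stokes directions in $I$ from left to right.
Suppose that $\tau$ is one of them and that $e$ is adapted on
$I'=I\cap(-\infty,\tau)\neq\varnothing$. Let $e'$ be adapted at $\tau$, and
take $\theta$ slightly less than $\tau$. We may assume $e'=eg$ with
$g\in\un(<_\theta)$. If $a<_\theta b$, then either $a<_\tau b$, or $\tau$ is a
Stokes direction of $(a,b)$ and $a<_{I'}b$. Lemma \ref{lem_fact} gives
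$g=g_1g_2$ with $g_1\in\un(<_{I'})$ and $g_2\in\un(<_\tau)$. The basis
$eg_1=e'g_2^{-1}$ is adapted on $I'$ and at $\tau$, hence up to the next
Stokes direction. \proofend

\section{Comparison of exponential growths}

Tempered growth defines a preorder on $\Omega$ which is coarser than
$\leq_\theta$. After introducing it, we study it for resonant pairs and for
polynomials with a common leading term.

\subsection{The tempered preorder}

Let $S$ be a small sector and $W\subset S$ a subanalytic open set. By
\cite[Proposition 2.1.1, Corollary 2.1.3]{Mor}, which extend a result of
\cite{KS03}, $\exp(a)$ is tempered on $W$ if and only if $\re a$ is bounded
above on $W$. Let $\E_a$ be the subanalytic subsheaf of the constant sheaf on
$S$ whose space of sections on a connected $W$ is $\com$ in this case, and
$0$ otherwise. By Theorem \ref{thm_DM}, a basis adapted at $\theta$ gives
\begin{equation}\label{eq_local}
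\st(\M)=\bigoplus_i\E_{a_i}e_i\qquad\text{on a sector around }\theta .
\end{equation}

\begin{df}
We write $a\preceq_\theta b$ if there is a sector $S$ around $\theta$ such
that $\re a$ is bounded above on every subset of $S$ on which $\re b$ is
bounded above.
\end{df}

Clearly $a\leq_\theta b$ implies $a\preceq_\theta b$. It is enough to test
the subanalytic sets $S\cap\{\re b<A\}$. Hence $a\preceq_\theta b$ means
that $\E_b\subset\E_a$ on a sector around $\theta$. Since temperedness can be
checked on a finite subanalytic covering, \eqref{eq_local} gives the
following criterion.

\begin{lem}\label{lem_crit}
Let $f:V(\N)\to V(\M)$ commute with the monodromy. For each $\theta$, let
$(f_{ij})$ be its matrix in bases adapted at $\theta$, with labels $b_j$ for
$\N$ and $a_i$ for $\M$. Then $f$ is tempered if and only if, for all
$\theta$, $f_{ij}\neq0$ implies $a_i\preceq_\theta b_j$.
\end{lem}

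\begin{lem}\label{lem_total}
Let $a,b\neq0$. Suppose that the real parts of their leading terms both
vanish at $\theta$ and change sign there in the same sense. Then
$a\preceq_\theta b$ or $b\preceq_\theta a$.
\end{lem}

\emph{Proof.} On a small sector $S$ around $\theta$, the functions $\re a$
and $\re b$ are strictly monotone in $\arg z$, in the same sense. Suppose
that both relations fail. Then, for $A$ large, both
$S\cap\{\re a<A<\re b\}$ and $S\cap\{\re b<A<\re a\}$ accumulate at $0$.
These sets are semi-algebraic, so both meet every small circle centered at
$0$. This contradicts the monotonicity. \proofend

\subsection{Resonant pairs}

\begin{df}
A subset $\Phi\subset\Omega$ is \emph{resonant} if it contains $a\neq0$ and
$b$ such that $b/a\to\lambda\in[0,1)$ as $z\to0$.
\end{df}

So $\Phi$ is non-resonant in exactly two cases. Either $\Phi\subset\{0\}$, or
all its elements have the same order $k>0$ and any two leading coefficients
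with the same argument are equal.

For a resonant pair there is a whole interval on which tempered growth
misses the Stokes order.

\begin{lem}\label{lem_res}
Suppose that $b/a\to\lambda\in[0,1)$, and set $k=\ord a>0$. One can write
$\{a,b\}=\{p,q\}$ and find an open interval $J$ of length $\pi/k$ such that
$p<_Jq$ and $q\preceq_\theta p$ for all $\theta\in\overline J$.
\end{lem}

\emph{Proof.} Let $\theta_j=\theta_0+j\pi/k$ be the Stokes directions of
$(a,0)$ and $J_j=(\theta_j,\theta_{j+1})$, numbered so that
$0<_{J_j}(-1)^ja$. Set $(p_j,q_j)=(b,a)$ for $j$ even and $(p_j,q_j)=(a,b)$
for $j$ odd. Since $(a-b)/a\to1-\lambda>0$, we have $p_j<_{J_j}q_j$.

Set $\psi=b-\lambda a$ and $m=\ord\psi<k$. If $\psi\leq_\theta0$, then
$\re b\leq\lambda\re a$ near $\theta$, so $b\preceq_\theta a$. In particular
$J_1$ works when $\psi=0$, and we now assume $\psi\ne0$. If $0<_\theta\psi$,
then $\re\psi\to+\infty$ near $\theta$. There the inequality $\re b\leq A$
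forces $\lambda\re a<0$ for small $r$, so $a\preceq_\theta b$. Thus
\begin{equation}\label{eq_sign}
0<_\theta(-1)^j\psi\quad\Longrightarrow\quad q_j\preceq_\theta p_j .
\end{equation}

The real part of the leading term of $\psi$ has the sign of
$\cos(m\theta-\alpha)$, for some $\alpha$. Set
$$t_j=(-1)^j\cos(m\theta_j-\alpha)=\cos(\alpha-m\theta_0+j\delta),\qquad
\delta=\pi(1-m/k)\in(0,\pi).$$
This sequence takes each sign infinitely often as $j\to+\infty$, and has no
two consecutive zeros. So one of the following cases occurs for some $j$.

\underline{Case 1}: $t_j>0>t_{j+1}$. Then $0<_\theta(-1)^j\psi$ at both ends
of $J_j$. As $\pi/k<\pi/m$, this holds on $\overline{J_j}$, and $J_j$ works
by \eqref{eq_sign}.

\underline{Case 2}: $t_{j-1}>0$, $t_j=0$ and $t_{j+1}<0$. By \eqref{eq_sign},
$q_{j-1}\preceq_\theta p_{j-1}$ on $[\theta_{j-1},\theta_j)$ and
$q_j\preceq_\theta p_j$ on $(\theta_j,\theta_{j+1}]$. The real parts of the
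leading terms of $a$ and $\psi$ change sign at $\theta_j$ in the same sense.
The leading term of $b$ is that of $\lambda a$ or, if $\lambda=0$, that of
$\psi$. By Lemma \ref{lem_total}, $a\preceq_{\theta_j}b$ or
$b\preceq_{\theta_j}a$. Hence one of $J_{j-1}$ and $J_j$ works. \proofend

\subsection{Polynomials with a common leading term}\label{sub_omega}

Fix $\omega\in\zcz$ of order $n\geq1$, and set
$\Phi_\omega=\{a\in\Omega;\ \ord(a-\omega)<n\}$. Let
$\theta_j=\theta_0+j\pi/n$, $j\in\integer$, be the Stokes directions of
$(\omega,0)$. Near any other direction, any two of the sheaves $\E_a$,
$a\in\Phi_\omega$, coincide. By Lemma \ref{lem_total}, $\preceq_{\theta_j}$
is a total preorder on $\Phi_\omega$. We denote it by $\preceq_j$ and its
strict part by $\prec_j$. Let $\Gamma_j$ be the associated totally ordered
set and $[a]_j\in\Gamma_j$ the class of $a$. This class is just the germ of
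$\E_a$ at $\theta_j$.

\begin{lem}\label{lem_omega}
Let $a,b\in\Phi_\omega$ be distinct.
\begin{enumerate}
\item If $a<_{\theta_j}b$, then $a\prec_jb$.
\item If $a\preceq_jb$ and $a\preceq_{j+1}b$, then $a<_\theta b$ for
$\theta\in(\theta_j,\theta_{j+1})$. In particular $a$ is determined by
$([a]_j,[a]_{j+1})$.
\item If $a\preceq_jb$, then $a<_{\theta_j}b$, or $a\prec_{j-1}b$, or
$a\prec_{j+1}b$.
\end{enumerate}
\end{lem}

\emph{Proof.} (i) The curve $\re a=0$ has a branch tangent to the direction
$\theta_j$, and $\re b\to+\infty$ on it.

(ii) Let $u(\theta)$ be the real part of the leading term of $a-b$ at $r=1$.
By (i), $u(\theta_j)\leq0$ and $u(\theta_{j+1})\leq0$. The zeros of $u$ are
simple and more than $\pi/n$ apart, so $u<0$ in between.

(iii) We have $u(\theta_j)\leq0$. If $u(\theta_j)=0$, one of
$u(\theta_{j\pm1})$ is negative, and (i) applies. \proofend

\section{Tempered solutions on complex curves}

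We first prove the criterion for full faithfulness. Then we describe the
image of the twisted functor.

\subsection{Full faithfulness}

The main results of this subsection are Theorem \ref{thm_main} and Corollary
\ref{cor_twist}. They rest on the following proposition.

\begin{prop}\label{prop_full}
Let $\M,\N$ be germs of connections such that $\Omega(\M)\cup\Omega(\N)$ is
non-resonant. Then $\Hom(\M,\N)\to\Hom(\st(\N),\st(\M))$ is bijective.
\end{prop}

\emph{Proof.} Let $f:V(\N)\to V(\M)$ be tempered. We must show that $f$
preserves the Stokes filtrations. This is clear if all determinant
polynomials are zero, so assume that they all have order $k>0$. By Lemma
\ref{lem_crit}, in bases adapted at any $\theta$:
\begin{equation}\label{eq_weak}
\parbox{0.82\textwidth}{if $f_{ij}\ne0$, there are $A>0$ and a sector around
$\theta$ containing no point where $\re b_j\leq-A$ and $\re a_i\geq A$.}
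\end{equation}
We shall use only \eqref{eq_weak}. Note that it also holds for the transpose
of $f$ and the dual connections. We claim that, for $b\in\Omega(\N)$,
\begin{equation}\label{eq_claim}
b<_\theta0\quad\Longrightarrow\quad
f\big(V(\N)_{\leq b,\theta}\big)\subset V(\M)_{\leq b,\theta}.
\end{equation}
Fix such $b$ and $\theta$, and write $V=V(\N)$. Let $J=(\tau_0,\tau_1)$ be
the interval of length $\pi/k$ containing $\theta$ such that $b<_J0$. Set
$B=\bigcap_{\tau\in\overline J}V_{\leq b,\tau}$.

\underline{Step 1}: $V_{\leq b,\theta}=B+V_{<b,\theta}$.

Lemma \ref{lem_split} gives a basis $e$ adapted on $I=[\tau_0,\tau_1)$. Let
$e'$ be adapted at $\tau_1$, and take $\tau$ slightly less than $\tau_1$. For
each label $c$, both $e(E_c)$ and $e'(E_c)$ map onto
$V_{\leq c,\tau}/V_{<c,\tau}$. Hence
\begin{equation}\label{eq_span}
V_{\leq b,\tau}=V_{\leq b,\tau_1}+\sum_{c\in C}e(E_c),
\end{equation}
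where $C$ is the set of labels $c<_\tau b$ such that $\tau_1$ is a Stokes
direction of $(c,b)$.

Let $c\in C$, and suppose $\ord(c-b)=k$. The leading terms of $c-b$ and $b$
are both purely imaginary at $\tau_1$, and both have negative real part at
$\tau$. So their ratio is positive and $b/c$ has a limit in $(0,1)$, which is
excluded. Therefore $\ord(c-b)<k$, and so $c<_Ib$.

By \eqref{eq_span}, any $v_0\in e(E_b)$ can be written as $v+v'$ with
$v\in V_{\leq b,\tau_1}$ and $v'\in\sum_{c\in C}e(E_c)$. Then
$v'\in V_{<b,\tau'}$ for all $\tau'\in I$, so $v=v_0-v'\in B$. This proves
Step 1.

\underline{Step 2}: $f(B)\subset V(\M)_{\leq b,\theta}$.

Let $v\in B$. Apply \eqref{eq_weak} at each point of the compact interval
$\overline J$. We find a sector $S$ around $\overline J$ and $A>0$ such that
$fv=O(r^{-m})$ on $S\cap\{\re b\leq-A\}$, for some $m$. In particular $fv$ is
moderate near every direction in $J$.

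Expand $fv$ in a basis of $V(\M)$ adapted on $J$, which exists by Lemma
\ref{lem_split}. If the label $a$ occurs, the real part of its leading term
is $\leq0$ on $J$. As $J$ has length $\pi/k$, this term is a positive multiple
of the leading term of $b$. By non-resonance the two are equal, that is,
\begin{equation}\label{eq_lower}
\ord(a-b)<k .
\end{equation}

We use $w=-b(z)$ as a coordinate. This is legitimate because
$\log w=-k\log z+\mathrm{const}+o(1)$, with derivative $-k+o(1)$ with respect
to $\log z$. For $A$ large, the half-plane $\Pi=\{\re w\geq A\}$ corresponds
to a part of $S$ which contains a sector around $\theta$. Its real axis is
tangent to the bisector of $J$. Let $g$ be a component of $w^{-m'}fv$, with
$m'$ large. Then $g$ is bounded on $\Pi$. By \eqref{eq_lower},
$|g(x)|\leq\exp(-x+o(x))$ as $x\to+\infty$ along the real axis.

Let $0<\mu<1$. The function $g(w)\exp(\mu w)$ has exponential type, and is
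bounded on $\partial\Pi$ and on the real axis. By the Phragm\'en--Lindel\"of
principle in the two quadrants, it is bounded on $\Pi$. The same principle in
$\Pi$ then bounds it by $\exp(A)\sup_\Pi|g|$. Letting $\mu\to1$, we see that
$\exp(-b)fv$ is moderate near $\theta$. This proves Step 2.

The claim \eqref{eq_claim} follows from the two steps, by induction on $b$
for the order $<_\theta$.

\underline{Step 3}: conclusion.

Take bases adapted at $\theta$, and let $f_{ij}\neq0$. Suppose first that
$\theta$ is a Stokes direction of neither $(a_i,0)$ nor $(b_j,0)$. If
$b_j<_\theta0$, then $a_i\leq_\theta b_j$ by \eqref{eq_claim}. If
$0<_\theta a_i$, then $-b_j\leq_\theta-a_i$ by \eqref{eq_claim} for the
transpose of $f$. In the remaining case $a_i<_\theta0<_\theta b_j$. So
$a_i\leq_\theta b_j$ in all cases.

For arbitrary $\theta$ the bases are adapted near $\theta$. Hence
$a_i\leq_\tau b_j$ for $\tau$ close to $\theta$ on both sides, and this forces
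$a_i\leq_\theta b_j$. \proofend

For a $\sigma$-stable set $\Phi\subset\Omega$, let $\Conn_\Phi$ be the
category of germs of connections $\M$ with $\Omega(\M)\subset\Phi$.

\begin{thm}\label{thm_main}
The following conditions are equivalent.
\begin{enumerate}
\item $\Phi$ is non-resonant.
\item $\st$ is fully faithful on $\Conn_\Phi$.
\item Any two objects $\M,\N$ of $\Conn_\Phi$ with $\st(\M)\simeq\st(\N)$ are
isomorphic.
\end{enumerate}
\end{thm}

\emph{Proof.} (i)$\Rightarrow$(ii) is Proposition \ref{prop_full}, and
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that $\Phi$ is resonant, and take $p,q,J$ as in
Lemma \ref{lem_res}. The $\sigma$-orbits of $p$ and $q$ are distinct, since
$|p/q|$ does not tend to $1$. Let $V$ have a basis $(e_c)$ indexed and
labelled by the union of these orbits. Set $Te_c=e_{\sigma c}$ on the orbit
of $p$, and $Te_c=2e_{\sigma c}$ on the orbit of $q$. Declaring this basis
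adapted everywhere gives a Stokes structure $V^0$.

Let $\nu$ send $e_p$ to $e_q$ and the other basis vectors to $0$. Then
$\nu_m=T^m\nu T^{-m}$ sends $e_{\sigma^mp}$ to $2^me_{\sigma^mq}$, and all
products $\nu_m\nu_{m'}$ vanish. Set
$$g_\theta=1+\sum_{m\in\integer,\ \theta+2\pi m\in\overline J}\nu_m,\qquad
V^1_{\leq a,\theta}=g_\theta V^0_{\leq a,\theta}.$$
We have $Tg_{\theta+2\pi}=g_\theta T$. For $\tau$ near $\theta$,
$g_\tau^{-1}g_\theta-1$ is the sum of those $\nu_m$ for which
$\theta+2\pi m\in\partial J$ and $\tau+2\pi m\notin\overline J$. The endpoints
of $J$ are Stokes directions of $(p,q)$, so $\sigma^mq<_\tau\sigma^mp$ for
these $m$. Hence the basis $(g_\theta e_c)$ defines $V^1$ near $\theta$, and
$V^1$ is a Stokes structure.

Let $\M_0,\M_1\in\Conn_\Phi$ correspond to $V^0,V^1$. The non-zero
off-diagonal entries of $g_\theta^{\pm1}$ are in positions
$(\sigma^mq,\sigma^mp)$ with $\sigma^mq\preceq_\theta\sigma^mp$. By Lemma
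\ref{lem_crit}, the identity of $V$ is tempered in both directions. Thus
$\st(\M_0)\simeq\st(\M_1)$.

Let $P$ be the coordinate projection onto the span of the $e_{\sigma^mq}$.
The eigenvalues of $T$ have modulus $2$ on its image and $1$ on its kernel,
so $P$ is a polynomial in $T$. It preserves the filtrations of $V^0$. If
$\M_0\simeq\M_1$, it also preserves those of $V^1$. For $\theta\in J$, the
vector $Pg_\theta e_p$ then lies in $V^1_{\leq p,\theta}$. It is fixed by
$g_\theta$, so it lies in $V^0_{\leq p,\theta}$. But its coefficient on $e_q$
is positive, and $p<_\theta q$. This is a contradiction. \proofend

\begin{cor}\label{cor_twist}
Let $k\geq1$ be an integer and $\omega\in\zcz$. The functor $\st_\omega$ is
fully faithful on the category of all germs of connections of Katz invariant
$<k$ if and only if $\ord\omega\geq k$.
\end{cor}

\emph{Proof.} The twist by $\LL^\omega$ identifies this category with
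$\Conn_\Phi$, where $\Phi=\{a;\ \ord(a-\omega)<k\}$. If $\ord\omega\geq k$,
all elements of $\Phi$ have the same leading term. Otherwise $\Phi$ contains
$0$ and $z^{-1/2}$, so it is resonant. \proofend

Theorem \ref{thm_main} also applies without any twist. For instance, the set
of all $a$ of a given order $k>0$ whose leading coefficient has a given
modulus is non-resonant. This covers the Airy and Bessel equations at
infinity.

\begin{rem}\label{rem_erf}
{\rm Theorem 3.2.2 of \cite{Mor} states that, for $\ord\omega>k$, two
connections of Katz invariant $<k$ have isomorphic images under $\st_\omega$
if and only if they have the same monodromy and the same determinant
polynomials with multiplicities. Corollary \ref{cor_twist} implies the ``only
if'' part and shows that the ``if'' part is false.

Indeed, let $\M_1$ be given by $u''+2tu'=0$ in the variable $t=1/z$. Its
solutions are spanned by $1$ and $\int_0^t\exp(-s^2)\,ds$. Like
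$\M_0=\LL^0\oplus\LL^{-1/z^2}$, it has trivial monodromy and determinant
polynomials $0$ and $-z^{-2}$. No non-zero solution tends to $0$ for both
$t\to+\infty$ and $t\to-\infty$, so $\M_1\not\simeq\M_0$. Hence
$\st_\omega(\M_1)\not\simeq\st_\omega(\M_0)$ whenever $\ord\omega\geq3$. The
gap lies in \cite[Lemma 3.2.1]{Mor}, which uses \eqref{eq_local} on a whole
slit disc.}
\end{rem}

\subsection{The essential image}

We keep the notation of Subsection \ref{sub_omega}. We consider germs at $0$
of sheaves on the site induced by $X_{sa}$ on $X\setminus\{0\}$.

\begin{df}
Such a sheaf $\G$ is \emph{of type $\omega$} if every direction has a sector
on which $\G$ is isomorphic to a finite direct sum of sheaves $\E_a$ with
$a\in\Phi_\omega$.
\end{df}

In this case $\G$ is a subsheaf of the local system $\rho^{-1}\G$. Let $V$ be
the space of multivalued sections of this local system and $T$ its monodromy.
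A decomposition of $\G$ near $\theta_j$ gives a labelled basis $(e_i,a_i)$ of
$V$, and a filtration
\begin{equation}\label{eq_filt}
F^j_\beta=\langle e_i;\ [a_i]_j\leq\beta\rangle\qquad(\beta\in\Gamma_j).
\end{equation}
It does not depend on the decomposition, because $F^j_{[b]_j}$ is the space
of germs at $\theta_j$ of morphisms $\E_b\to\G$. The filtration $F^j$
determines the subsheaf $\G$ near $\theta_j$, and there is no choice near the
other directions. So $\G$ is determined by $V$, $T$ and the $F^j$. Note that
$T$ carries $F^{j+2n}$ to $F^j$, with $\sigma$ acting on the labels. We write
$\gr^j$ for the graded spaces of $F^j$ and of the filtrations it induces on
subquotients.

\begin{df}
A sheaf of type $\omega$ has \emph{opposite filtrations} if, for all $j$,
$$\gr^{j-1}_\alpha\gr^{j+1}_\gamma\gr^j_\beta V=0$$
unless $(\alpha,\beta,\gamma)=([a]_{j-1},[a]_j,[a]_{j+1})$ for some
$a\in\Phi_\omega$.
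\end{df}

\begin{thm}\label{thm_image}
The functor $\st_\omega$ is an anti-equivalence from the category of germs of
connections of Katz invariant $<n$ to the category of sheaves of type
$\omega$ with opposite filtrations.
\end{thm}

\emph{Proof.} Full faithfulness is Corollary \ref{cor_twist}. By
\eqref{eq_local}, $\st_\omega(\M)$ is of type $\omega$. Lemma \ref{lem_split}
gives bases of $V(\M\otimes\LL^\omega)$ adapted on $[\theta_{j-1},\theta_j]$
and on $[\theta_j,\theta_{j+1}]$. Both are adapted at $\theta_j$, so by Lemma
\ref{lem_omega}(i) they induce the same grading of $\gr^j_\beta V$, indexed by
the labels $a$ with $[a]_j=\beta$. This grading splits the filtrations induced
by $F^{j-1}$ and $F^{j+1}$. Hence the filtrations are opposite.

Conversely, let $\G$ be of type $\omega$ with opposite filtrations. Call
\emph{$j$-basis} a basis of $V$, labelled in $\Phi_\omega$, which defines both
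$F^j$ and $F^{j+1}$ by \eqref{eq_filt}. Two filtrations always have a common
splitting, and by assumption every bidegree which occurs has the form
$([a]_j,[a]_{j+1})$. So $j$-bases exist. By Lemma \ref{lem_omega}(ii) and the
assumption, the multiplicity of a label $a$ is
$$\dim\gr^{j-1}_{[a]_{j-1}}\gr^{j+1}_{[a]_{j+1}}\gr^j_{[a]_j}V$$
both in a $j$-basis and in a $(j-1)$-basis. We may therefore regard all these
bases as isomorphisms $E\to V$ with the same graded space $E$.

For $\theta\in(\theta_j,\theta_{j+1})$, define $V_{\leq a,\theta}$ by means of
a $j$-basis. By Lemma \ref{lem_omega}(ii) the choice does not matter.

It remains to glue at $\theta_j$. Let $e^-$ be a $(j-1)$-basis and $e^+$ a
$j$-basis. On each $\gr^j_\beta V$, choose a common splitting of the
filtrations induced by $F^{j-1}$ and $F^{j+1}$. By the assumption this gives
a labelled basis $\epsilon:E\to\gr^jV$, compatible with the
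$\Gamma_j$-grading, which defines both induced filtrations. The automorphism
$(\gr^je^\pm)^{-1}\epsilon$ of $E$ preserves the $\Gamma_j$-grading and the
filtration given by $\preceq_{j\pm1}$. Composing $e^\pm$ with it, we may
assume that $\gr^je^-=\gr^je^+$. Then $e^+=e^-g$ with $g\in\un(\prec_j)$.

By Lemma \ref{lem_omega}(i) and (iii), $\prec_j$ is the union of the three
strict orders
$$\prec_j\cap\prec_{j-1},\qquad <_{\theta_j},\qquad\prec_j\cap\prec_{j+1}.$$
Let $g=g_-g_0g_+$ be a corresponding factorization, given by Lemma
\ref{lem_fact}. Then $e=e^-g_-$ is a $(j-1)$-basis, and $eg_0=e^+g_+^{-1}$ is
a $j$-basis. As $g_0\in\un(<_{\theta_j})$, the basis $e$ defines
$V_{\leq a,\theta}$ for $\theta$ close to $\theta_j$ on both sides. We use it
to define $V_{\leq a,\theta_j}$. This space is the intersection of the two
spaces $V_{\leq a,\theta_j\pm\eta}$ for small $\eta>0$, so it is independent of
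the choices.

The construction is canonical, hence compatible with $T$. We have obtained a
Stokes structure with labels in $\Phi_\omega$. By Theorem \ref{thm_DM} it is
that of $\M\otimes\LL^\omega$, for some $\M$ of Katz invariant $<n$. The
sheaves $\st_\omega(\M)$ and $\G$ have the same filtrations $F^j$, so they
coincide. \proofend

\begin{rem}\label{rem_ext}
{\rm The functor $\st_\omega$ is not surjective on $\Ext^1$ in general. Let
$n\geq2$, $a=\omega$ and $b=\omega+c/z$, with $c$ chosen so that $b<_\theta a$
on $[\theta_0,\theta_1]$. In the constant sheaf with basis $e_a,e_b$, define
$\G$ as $\E_ae_a\oplus\E_b(e_a+e_b)$ near $\theta_0$ modulo $2\pi$, and as
$\E_ae_a\oplus\E_be_b$ near the other directions. It is an extension of $\E_b$
by $\E_a$, and the lines $F^0_{[b]_0}$ and $F^1_{[b]_1}$ are distinct. For a
connection with determinant polynomials $a,b$, these lines agree by Lemma
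\ref{lem_split}. So $\G$ does not come from an extension of connections.}
\end{rem}

\section{Tempered solutions in higher dimension}

In this section $X$ is a complex manifold of any dimension. We treat
connections by restricting them to transversal curves. We then reduce the
case of holonomic modules to that of connections on their supports.

\subsection{Meromorphic connections}

\begin{df}
Let $\K$ be a connection with poles along $H$, and $H_0$ an irreducible
component of $H$. We say that $\K$ is \emph{non-resonant along $H_0$} if,
around each point of a dense subset of $H_0$, there are coordinates $(z,y)$
such that $H=\{z=0\}$ and $\Omega(\K|_{y=y_0})$ is non-resonant for all $y_0$.
\end{df}

Let $Z\subset X$ be an irreducible analytic germ at a point $x$. A
\emph{chart} of $Z$ consists of a function $h\in\mathcal O_{X,x}$ and a
resolution $p:Y\to Z\subset X$. We require that $h$ vanish on the singular
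locus of $Z$ but not on all of $Z$, and that $p$ be an isomorphism over the
smooth locus. Set $H=\{h\circ p=0\}$. A component of $H$ is \emph{essential}
if its image has codimension one in $Z$. Objects on $Y$ are germs along
$p^{-1}(x)$.

\begin{prop}\label{prop_conn}
Let $\K_1,\K_2$ be connections on $Y$ with poles along $H$. Suppose that
$\K_1\oplus\K_2$ is non-resonant along the essential components. Then
$\Hom(\K_1,\K_2)\to\Hom(\st(\K_2),\st(\K_1))$ is bijective.
\end{prop}

\emph{Proof.} Let $f$ be tempered. We must show that $G_f$ is meromorphic.

\underline{Step 1}: $G_f$ is meromorphic near a dense set of points of each
essential component.

Take coordinates as in the definition. After moving the point slightly, we
may assume that $\K_1$ and $\K_2$ are free, with connection matrices
$O(|z|^{-m})$, $m\geq1$. Fix $y_0$. For a subanalytic open subset $W$ of a
small punctured disc, set
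$$W'=\{(z,y);\ z\in W,\ |y-y_0|<|z|^m\}.$$
A solution $v$ on $W\times\{y_0\}$ extends to $W'$, and Gronwall's inequality
gives $|v(z,y)|\leq C|v(z,y_0)|$ there. Moreover
$$\dist((z,y),\partial W')\leq\dist(z,\partial W),\qquad
\dist((z,y_0),\partial W')\geq c\dist(z,\partial W)^m .$$
So $v$ is tempered on $W$ if and only if its extension is tempered on $W'$.
The restriction of $f$ to the disc $y=y_0$ is therefore tempered. By
Proposition \ref{prop_full}, $G_f(\cdot,y_0)$ is meromorphic for every $y_0$.

Write $G_f=\sum_lG_l(y)z^l$. By Baire's theorem there is $y_0$ such that
$G_l(y_0)\neq0$ whenever $G_l\not\equiv0$. Hence $G_l\equiv0$ for $l\ll0$.

\underline{Step 2}: $G_f$ is meromorphic everywhere.

The dual of the connection $\mathcal Hom(\K_1,\K_2)$ has a coherent lattice
\cite{Ma96}, whose direct image by $p$ is coherent. So this dual has finitely
many sections $\ell_i$ on $Y$ which generate it outside $H$, and hence over
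$\mathcal O_Y(*H)$. It suffices to show that each $u=\ell_i(G_f)$ is
meromorphic.

Let $\widetilde Z$ be the normalization of $Z$. The map $Y\to\widetilde Z$ is
an isomorphism outside a subset of codimension at least two of
$\widetilde Z$. Regard $u$ as a holomorphic function on
$\widetilde Z\setminus\{h=0\}$. In each component of $\{h=0\}$, the points at
which both $\widetilde Z$ and this hypersurface are smooth form a connected
set. By Step 1, for $m$ large, $h^mu$ is holomorphic near some point of each
of these sets. The identity theorem, applied to Laurent coefficients, shows
that it is holomorphic along the whole of them. What is left has codimension
at least two, so $h^mu$ is holomorphic by normality. \proofend

We also need to control the whole complex $\solt$ along the components of the
polar divisor where the connection is regular.

\begin{lem}\label{lem_key}
Let $D'\subset H$ be hypersurfaces of a complex manifold $Y$, with $D'$
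possibly empty. Let $\K$ be a connection with poles along $H$ which is regular
on $Y\setminus D'$. Then
$$\solt(\K)_{Y\setminus D'}\simeq\st(\K)_{Y\setminus H}.$$
\end{lem}

\emph{Proof.} We must show that $\solt(\K)_{Y\setminus D'}$ lies in degrees
$\leq0$ and vanishes on $H$. This is a local statement. We compute with the
enhanced solution functor $\mathrm{Sol}^{\mathrm E}$ of \cite{DK16}. Let
$\pi:Y\times\rea\to Y$ be the projection, and write
$K_W=\pi^{-1}\com_W\otimes K$ for an enhanced ind-sheaf $K$. For a real
function $\phi$, let $\mathbb E^\phi_W$ be the enhanced ind-sheaf given by the
ind-limit, as $c\to+\infty$, of the sheaves
$\com_{\{y\in W,\ t+\phi(y)\geq c\}}$. We use three known facts.
\begin{itemize}
\item[(a)] Locally on $Y$ there is a projective modification, which is an
isomorphism outside $H$, after which $H$ has normal crossings and $\K$ has,
locally and after a ramification along $H$, a normal form. This means that on
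each small multisector it has a fundamental matrix
$B\operatorname{diag}(\exp a_i)$, with $a_i\in\mathcal O(*H)$ and $B^{\pm1}$
moderate (\cite{Ke,Mo11}; see \cite[\S7.3]{DK16}).
\item[(b)] If $\K$ has a normal form, then $K=\mathrm{Sol}^{\mathrm E}(\K)$
satisfies $K\simeq K_{Y\setminus H}$, and
$K_W\simeq\bigoplus_i\mathbb E_W^{\re a_i}$ for every subanalytic open subset
$W$ of such a multisector (\cite[\S9]{DK16}; see \cite[\S3.2]{It}).
\item[(c)] $\solt\simeq\Ish\circ\,\mathrm{Sol}^{\mathrm E}$, where $\Ish$ is
the triangulated functor given on these objects by
$R\pi_*R\mathcal Ihom(\com_{\{t\geq0\}},\cdot)$ (\cite{KS16}; see
\cite[\S3]{DK21} for $\Ish$).
\end{itemize}

Let $q$ be a modification or a ramification as in (a). Then $\K$ is a direct
summand of $q_+q^\dagger\K$. The functor $Rq_*$ is exact on sheaves vanishing
on $q^{-1}H$, since $q$ is proper and is finite outside $H$. By Theorem
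\ref{thm_KS}(ii) and the projection formula, we may assume that $\K$ has a
normal form.

The solutions of $\K$ and of its dual have moderate growth along
$H\setminus D'$. So the $a_i$ have poles only along $D'$, and $\phi=\re a_i$
is continuous on $Y\setminus D'$. Let $W$ be as in (b). The cohomology objects
of $\Ish(\mathbb E^\phi_W)$ are the ind-limits of those of
$$A_c=R\pi_*R\Gamma_{\{t\geq0\}}\com_{\{y\in W,\ t+\phi(y)\geq c\}}.$$
We compute $A_c$ on $Y\setminus D'$. Over the open set $\{\phi<c\}$ the last
sheaf is supported in $\{t\geq0\}$, and $A_c\simeq\com_W$. Over the open set
$\{\phi>c\}$ it agrees with $\pi^{-1}\com_W$ near $\{t\geq0\}$, and
$A_c\simeq0$. Hence the sheaves $H^l(A_c)_{Y\setminus D'}$, $l\neq0$, and
$H^0(A_c)_{H\setminus D'}$ have non-zero stalks only on $\{\phi=c\}$. These
level sets are disjoint, so the transition morphisms vanish, and so do the
ind-limits.

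By (b), $\Ish(K_W)_{Y\setminus D'}$ thus lies in degrees $\leq0$ and vanishes
on $H$. Both properties pass to direct sums and to cones. Using the triangles
$$K_{W_1\cap W_2}\to K_{W_1}\oplus K_{W_2}\to K_{W_1\cup W_2}
\overset{+1}\longrightarrow$$
and induction on the number of multisectors, we obtain them for any finite
union of such sets $W$. Locally $Y\setminus H$ is such a union, and we
conclude by (c). \proofend

\subsection{Holonomic $\D$-modules}

Let $D\subset X$ be a hypersurface and $U=X\setminus D$. Denote by
$\Hol(X,D)$ the category of holonomic $\D_X$-modules $\M$ such that
$\M=\M(*D)$ and $\M|_U$ is regular. Set
$$\bS(\M)=\solt(\M)_U\in D^b(\com_{X_{sa}}).$$
If $\M$ is a connection with poles along $D$, then $\bS(\M)=\st(\M)_U$ by
Lemma \ref{lem_key}.

Fix $x\in X$. Let $\mathsf A$ be the abelian category of germs at $x$ of
objects of $\Hol(X,D)$, and $\mathsf D$ the category of germs of bounded
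complexes with cohomology in $\mathsf A$. Objects of $\mathsf A$ have finite
length, and an object which vanishes on $U$ is zero. The functor
$\M^\vee=(\mathbb D\M)(*D)$ is an exact duality of $\mathsf A$. The algebraic
local cohomology functors $R\Gamma_{[Z]}$ preserve $\mathsf D$ and
$\mathsf D^{\geq0}$.

Let $Z\not\subset D$ be an irreducible germ. Given finitely many
$\N\in\mathsf D$, we can choose a chart of $Z$ such that $h$ vanishes on $D$
and the cohomology modules of
$$\K_\N=(p^\dagger\N)(*H)$$
are connections with poles along $H$. They are regular outside $p^{-1}D$.
Kashiwara's equivalence on $\{h\neq0\}$ shows that $p_+$ is exact and faithful
on such connections, and that $p_+\K_\N\simeq(R\Gamma_{[Z]}\N)(*h)$. For any
such connection $\K$, Theorem \ref{thm_KS}(ii) and Lemma \ref{lem_key} give
\begin{equation}\label{eq_push}
\bS(p_+\K)[d_X]\simeq Rp_*\big(\st(\K)_{Y\setminus H}\big)[d_Y].
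\end{equation}

An object of $\mathsf A$ has \emph{strict support} $Z$ if it is supported by
$Z$ and has no non-zero subobject or quotient with smaller support. This
property is stable under extensions. A simple object has irreducible support,
and this support is strict.

\begin{df}\label{df_hol}
Let $\M\in\mathsf A$. For an irreducible germ $Z$, let $\M_Z$ be the direct
sum of the composition factors of $\M$ with support $Z$.
\begin{enumerate}
\item $\M$ is \emph{non-resonant} if, whenever $\M_Z\neq0$, the connection
$\K_{\M_Z}$ is non-resonant along the essential components of $H$.
\item A function $\omega\in\mathcal O_X(*D)$ \emph{dominates} $\M$ if,
whenever $\M_Z\ne0$, along each essential component lying over $D$ the pole
order of $\omega\circ p$ exceeds the generic Katz invariant of $\K_{\M_Z}$.
\end{enumerate}
An object of $\Hol(X,D)$ has one of these properties if all its germs do.
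\end{df}

Here the generic Katz invariant is that of the restriction to a transversal
disc through a general point. The conditions do not depend on the chart.
Indeed they only concern general points of the inverse image of $D$ in the
normalization of $Z$, since the connection is regular along the other
components.

\begin{thm}\label{thm_hol}
Let $\M,\N\in\Hol(X,D)$ be such that $\M\oplus\N$ is non-resonant. Then
$$\Hom_{\D_X}(\M,\N)\overset\sim\longrightarrow
\Hom_{D^b(\com_{X_{sa}})}\big(\bS(\N),\bS(\M)\big).$$
The same holds for germs at a point.
\end{thm}

We need two lemmas. In both of them, all morphisms are germs at $x$.

\begin{lem}\label{lem_van}
Let $Z$ be a closed analytic germ and $\N\in\mathsf D^{\geq\alpha}$ a complex
supported by $Z$. Let $\M\in\mathsf A$ satisfy
$R\Gamma_{[Z]}\M^\vee\in\mathsf D^{\geq\beta}$. If $\alpha+\beta>0$, then
$\Hom(\bS\N,\bS\M)=0$.
\end{lem}

\emph{Proof.} We use noetherian induction on $Z$. If $Z\subset D$, then
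$\N=0$. Otherwise take a component of $Z$ not contained in $D$. Choose a chart
of it, suited to $\N$ and $\M^\vee$, such that $h$ vanishes on the other
components. With $Z'=Z\cap\{h=0\}$ we have a triangle
\begin{equation}\label{eq_tri}
R\Gamma_{[Z']}\N\to\N\to\N(*h)\overset{+1}\longrightarrow .
\end{equation}
The induction hypothesis applies to $Z'$ and the first term. The third term is
a successive extension of complexes $p_+\K[-i]$, with $\K$ a connection and
$i\geq\alpha$. Set $F=\st(\K)_{Y\setminus H}$. By \eqref{eq_push}, adjunction
and Theorem \ref{thm_KS}(i) and (iii),
\begin{align*}
\Hom\big(\bS(p_+\K[-i]),\bS\M\big)
&\simeq\Hom\big(Rp_*F[d_Y+i],\drt(\M^\vee)\big)\\
&\simeq\Hom\big(F[d_Y+i],\drt(\K_{\M^\vee})\big).
\end{align*}
The complex $\K_{\M^\vee}$ lies in degrees $\geq\beta$, so
$\drt(\K_{\M^\vee})$ lies in degrees $\geq\beta-d_Y$. The source lies in degree
$-d_Y-i<\beta-d_Y$. Hence the group vanishes. \proofend

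\begin{lem}\label{lem_strict}
Let $\M,\N\in\mathsf A$ have strict supports $Z_\M$ and $Z_\N$.
\begin{enumerate}
\item If $Z_\M\neq Z_\N$, then $\Hom(\bS\N,\bS\M)=0$.
\item Suppose that $Z_\M=Z_\N$ and that $\K_\M\oplus\K_\N$ is non-resonant
along the essential components. Then every morphism $\bS\N\to\bS\M$ comes from
a morphism $\M\to\N$.
\end{enumerate}
\end{lem}

\emph{Proof.} Take a chart of $Z_\N$. We first show that a morphism
$u:\bS\N\to\bS\M$ with $u_{\{h\neq0\}}=0$ is zero. By \eqref{eq_push} and
Theorem \ref{thm_KS}(iii), $\bS(\N(*h))\simeq(\bS\N)_{\{h\neq0\}}$. So
\eqref{eq_tri} shows that $u$ factors through $\bS(R\Gamma_{[Z']}\N)$, where
$Z'=Z_\N\cap\{h=0\}$. Since $\Gamma_{[Z']}\N=0$, Lemma \ref{lem_van} applies
with $(\alpha,\beta)=(1,0)$ and gives $u=0$.

(i) If $Z_\M\not\subset Z_\N$, then $\Gamma_{[Z_\N]}\M^\vee=0$, and Lemma
\ref{lem_van} applies with $(\alpha,\beta)=(0,1)$. Otherwise we can choose $h$
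vanishing on $Z_\M$. Then $(\bS\M)_{\{h\ne0\}}=0$, and the first paragraph
applies.

(ii) Let $u:\bS\N\to\bS\M$. For a sheaf $F$ vanishing on $H$ we have
$p^{-1}Rp_*F\simeq F$. So by \eqref{eq_push}, $u_{\{h\neq0\}}$ is the direct
image of a morphism
$\st(\K_\N)_{Y\setminus H}\to\st(\K_\M)_{Y\setminus H}$. By Proposition
\ref{prop_conn} the latter comes from a morphism $\K_\M\to\K_\N$. Applying
$p_+$ gives $\M(*h)\to\N(*h)$.

By strictness $\N\subset\N(*h)$. The image of $\M$ in $\N(*h)/\N$ is a
quotient of $\M$ supported by $Z'$, so it is zero. We obtain $v:\M\to\N$ with
$(u-\bS v)_{\{h\neq0\}}=0$. Hence $u=\bS v$. \proofend

\emph{Proof of Theorem \ref{thm_hol}.} Apply Lemma \ref{lem_van} with $Z=X$
to $\N[-i]$, $i>0$. It shows that the complex of sheaves
$R\mathcal Hom(\bS\N,\bS\M)$ on $X$ has no cohomology in negative degrees.
So the morphisms $\bS\N\to\bS\M$ over open subsets of $X$ form a sheaf, and it
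suffices to treat germs at $x$.

On $U$, $\rho^{-1}\bS$ is the usual solution functor, which is fully faithful
on regular holonomic modules \cite{Ka84}. In particular $\bS$ is faithful on
$\mathsf A$. We prove the following assertion by induction on the lengths of
$\M$ and $\N$:
\begin{equation}\label{eq_ind}
\parbox{0.82\textwidth}{$\Hom(\M,\N[i])\to\Hom(\bS\N,\bS\M[i])$ is bijective
for $i=0$ and injective for $i=1$.}
\end{equation}
By the long exact sequences and the four lemma, \eqref{eq_ind} is stable under
extensions in each variable. We may thus assume that $\M$ and $\N$ are simple.
The case $i=0$ is then Lemma \ref{lem_strict}.

Let $0\to\N\to\mathcal P\to\M\to0$ be an extension whose class is killed by
$\bS$. Then $\bS\M\to\bS\mathcal P$ has a retraction. We must show that the
extension splits.

Suppose $Z_\M=Z_\N$. Then $\mathcal P$ has strict support. On transversal
discs $\K_{\mathcal P}$ has the same determinant polynomials as
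$\K_\M\oplus\K_\N$. By Lemma \ref{lem_strict}(ii) the retraction comes from a
morphism $\M\to\mathcal P$, which is a section by faithfulness.

Suppose $Z_\M\ne Z_\N$. By \cite{Ka84} the extension splits on $U$. If
$Z_\N\not\subset Z_\M$, then $\Gamma_{[Z_\M]}\N=0$. So
$\Gamma_{[Z_\M]}\mathcal P\to\M$ is an isomorphism on $U$, hence an
isomorphism, and the extension splits. Otherwise $Z_\M\not\subset Z_\N$, and
the same argument splits the dual extension. \proofend

\begin{cor}
Let $\omega\in\Gamma(X,\mathcal O_X(*D))$.
\begin{enumerate}
\item The functor $\M\mapsto\bS(\M\otimes\LL^\omega)$ is fully faithful on the
objects of $\Hol(X,D)$ dominated by $\omega$, and likewise for germs.
\item The functor $\st_\omega$ is fully faithful on the connections with poles
along $D$ whose generic Katz invariant along each component of $D$ is less
than the pole order of $\omega$.
\item If $g$ is a local equation of $D$ at $x$, every object of $\mathsf A$ is
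dominated by $g^{-n}$ for all large $n$.
\end{enumerate}
\end{cor}

\emph{Proof.} (i) The twist by $\LL^\omega$ is an auto-equivalence of
$\Hol(X,D)$. Suppose that $\omega$ dominates $\M$ and $\N$. Consider the
connections attached to $(\M\oplus\N)\otimes\LL^\omega$ in Definition
\ref{df_hol}, on a general disc transversal to an essential component. If the
component lies over $D$, all the determinant polynomials have the same leading
term as $\omega\circ p$. If not, they are all zero. So
$(\M\oplus\N)\otimes\LL^\omega$ is non-resonant, and Theorem \ref{thm_hol}
applies.

(ii) The composition factors of a connection are connections. So this follows
from (i) and Subsection \ref{sub_temp}.

(iii) Only finitely many germs $Z$ and essential components are involved, and
$g\circ p$ vanishes along those which lie over $D$. \proofend

Neither of the two conditions defining $\Hol(X,D)$ can be dropped. The twist
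kills every module supported by $D$. Near a point of $U$ it changes nothing,
so it does not separate the tempered solutions of $\LL^{1/z}$ and $\LL^{2/z}$,
for $z$ a coordinate vanishing at that point.

\end{document}
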